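# Multiphoton Holes of Optimal Depth from Quantum Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference between a laser pulse and down-converted light can remove a chosen coincidence from a set of optical beams. In existing experiments, events with one or two extra photons survive, and loss turns them into a background that fills the "photon hole". Here we show theoretically that the same two sources and a passive $N$-port can cancel every $N$-fold coincidence containing fewer than $N+D$ photons, where $D=2\lfloor N/2\rfloor$, while all $(N-1)$-fold coincidences remain. At any loss, the normalized coincidence rate falls as the $D$th power of the source brightness, compared with at most the second power previously. We prove that no Gaussian state gives a higher power. For two beams we find the exact optimum at every brightness.

---

When two sources can produce the same set of photons, their amplitudes may cancel, so that an event caused by either source alone disappears when both are on. With a laser and a source of photon pairs, this effect produces antibunched light [1] and path-entangled states for interferometry [2]. It can also produce entanglement in which the correlated objects are missing photons. These "entangled photon holes" were predicted by Franson as a consequence of two-photon absorption [3], and a time-bin version has been used in a postselected Bell test [4].

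Pittman and Franson [5], building on an experiment of Koashi *et al.* [6], generated photon holes by mixing a weak laser pulse with parametric down-conversion (PDC) on a 50/50 beam splitter. Afek, Ambar and Silberberg [7] extended this arrangement to cancel the arrival of $N_1$ photons in one beam together with $N_2$ in the other, and observed four- and five-photon holes. They identified higher-order events as the main obstacle to going further. An event with extra photons is not cancelled, and after loss it looks like the event that should be absent.

A measure of a hole that includes all of these events is

$$
g_N=\frac{\langle \hat n_1\cdots \hat n_N\rangle}{n_1\cdots n_N},\qquad n_i=\langle\hat n_i\rangle , \tag{1}
$$

where $\hat n_i$ counts the photons in beam $i$. It equals one for laser light and is unchanged by loss in any beam. Threshold detectors with efficiencies $\eta_i$ all fire with probability at most $g_N\prod_i\eta_in_i$.

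Our aim is to determine how small interference can make $g_N$. Sources of coherent and down-converted light, followed by linear optics and loss, produce Gaussian states. Limits on the autocorrelations of such states are known [8,9], but a hole concerns correlations between different beams. We will show that, for fixed $N\ge2$ and beams of mean photon number $n\to0$, the smallest possible $g_N$ is of order $n^D$, with $D=2\lfloor N/2\rfloor$. We first describe an arrangement that reaches this power, and then prove that it cannot be exceeded.

The arrangement replaces the beam splitter of Ref. [5] by a passive interferometer with $N$ outputs $a_i$. A single-mode PDC field with squeezing parameter $r$ enters one port and a laser pulse enters another. With $t=\tanh r$, the output is

$$
|\Psi\rangle\propto\exp\Big[\frac t2\Big(\sum_i v_ia_i^\dagger\Big)^2-\beta\sum_i v_ix_ia_i^\dagger\Big]|0\rangle . \tag{2}
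$$

Here $v_i>0$ and $\sum_i v_i^2=1$. The numbers $x_i$ set the ratio of laser amplitude to PDC amplitude in each beam, and $\sum_i v_i^2x_i=0$ makes the two input modes orthogonal. The experiment of Ref. [5] has $N=2$, $x_i=\pm1$ and $\beta=\sqrt t$.

The origin of the holes can be seen by regarding the PDC field as a superposition of coherent states along a line [10]. Let $u$ be a standard real Gaussian variable, and let $\mathbb E$ denote an average. For $\beta=\sqrt t$, Eq. (2) is a superposition over $u$ of coherent states with amplitudes $\sqrt t\,v_i(u-x_i)$. The component $u=x_i$ leaves beam $i$ dark. A superposition containing only these $N$ components would therefore give no $N$-fold coincidences at all. Gaussian quadrature tells us where to put $N$ points so that they best imitate the continuous distribution of $u$.

To make this exact, replace $a_i^\dagger$ by a complex variable $z_i$, so that $a_i$ becomes $\partial_i$ and the state becomes a function $\Psi(z)$. Define

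$$
f(u)=\prod_{i=1}^N(u-x_i),\qquad F(y)=\mathbb E f(u+y),\qquad Z=\sum_i v_iz_i .
$$

In the superposition over $u$, each $\partial_i$ brings down a factor $\sqrt t\,v_i(u-x_i)$. Since $\mathbb E[f(u)e^{yu}]=e^{y^2/2}F(y)$, we obtain

$$
\partial_1\cdots\partial_N\Psi=t^{N/2}\Big(\prod_i v_i\Big)F(\sqrt t\,Z)\,\Psi . \tag{3}
$$

Similar algebra has been used to herald states by displaced photon subtraction [11].

The Taylor coefficients of degree $k$ on the left of Eq. (3) are proportional to the amplitudes of events with $N+k$ photons and no empty beam. If $F$ has a zero of order $k$ at the origin, all such events with fewer than $N+k$ photons are absent. We call $k$ the order of the hole. Integration by parts gives $F^{(j)}(0)=\mathbb E[f\,\mathrm{He}_j]$, where $\mathrm{He}_j$ is the monic Hermite polynomial for the distribution of $u$. The order is thus at least $k$ exactly when $\mathbb E[u^jf]=0$ for all $j<k$.

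We now choose the $x_i$ to be the zeros of

$$
f=\begin{cases}\mathrm{He}_N,& N\text{ even},\\[2pt] \mathrm{He}_N+\mathrm{He}_{N-1},& N\text{ odd}.\end{cases} \tag{4}
$$

Because the zeros of successive Hermite polynomials interlace [12], the $x_i$ are real and occur with both signs. Suitable $v_i$ therefore exist, and $v_i=1/\sqrt N$ works for even $N$. Every beam receives laser light, since $\prod_i|x_i|=|f(0)|=(D-1)!!$.

The identity $\mathbb E\,\mathrm{He}_j(u+y)=y^j$ gives $F=y^N$ for even $N$ and $F=y^N+y^{N-1}$ for odd $N$. The hole has order $D$ in both cases. In particular, for even $N$, *no $N$-fold coincidence can occur with fewer than $2N$ photons*. For $N=2$ this recovers the known cancellation of both two- and three-photon events [2].

The surviving events can be summed exactly, using a formula that we will also need for the general limit. Consider any Gaussian state, with mode amplitudes $\gamma_\mu=\langle a_\mu\rangle$, fluctuations $\delta a_\mu=a_\mu-\gamma_\mu$, and $M_{\mu\nu}=\langle\delta a_\mu\delta a_\nu\rangle$. Let $\xi$ be a zero-mean circular complex Gaussian vector with $\mathbb E\,\xi_\mu^*\xi_\nu=\langle\delta a_\mu^\dagger\delta a_\nu\rangle$. Wick's theorem gives

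$$
\langle\hat n_1\cdots\hat n_N\rangle=\sum_{\boldsymbol\mu}\mathbb E\,|H_{\boldsymbol\mu}(\gamma+\xi)|^2,\qquad
H_{\boldsymbol\mu}(w)=e^{\frac12\partial^TM\partial}\,w_{\mu_1}\cdots w_{\mu_N}, \tag{5}
$$

where $\mu_i$ runs over the modes of beam $i$. Contractions between annihilation operators build $H$, those between creation operators build $H^*$, and the average supplies the mixed contractions. This is a form of the loop-hafnian formula for photon-number moments [13].

For the state (2), put $s=\sinh r\cosh r$ and take $\beta=\sqrt s$. This raises the laser amplitude by the factor $\cosh r=1+O(t^2)$. Then $\gamma_i=-\sqrt s\,v_ix_i$, $M_{ij}=sv_iv_j$ and $\xi_i=\sqrt{st}\,v_i\zeta$, where $\zeta$ is a standard complex Gaussian variable. It follows that $H(\gamma+\xi)=s^{N/2}F(\sqrt t\,\zeta)\prod_iv_i$. Using $\mathbb E\,\zeta^{*j}\zeta^k=k!\,\delta_{jk}$, we find for any complex $x_i$ that

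$$
n_i=sv_i^2(|x_i|^2+t),\qquad
g_N=\frac{\sum_k t^k|F^{(k)}(0)|^2/k!}{\prod_i(|x_i|^2+t)} . \tag{6}
$$

With the choice (4), this becomes our main result:

$$
g_N=\frac{D!\;t^D}{\prod_i(x_i^2+t)}\times\begin{cases}1,&N\text{ even},\\ 1+Nt,&N\text{ odd}.\end{cases} \tag{7}
$$

Equation (7) includes all photon numbers and holds at any squeezing and any loss. Each $n_i$ is proportional to $t$ as $t\to0$, and attenuation can equalize the $n_i$ without changing $g_N$. Hence $g_N=O(n^D)$.

The hole is phase sensitive, as in Ref. [5]. For even $N$, shifting the laser phase by $90^\circ$ leaves the $n_i$ unchanged and turns $f$ into $\prod_{x_i>0}(u^2+x_i^2)$, whose average is at least $(N-1)!!$. Induction on even $N$ gives $N!/[(N-1)!!]^2\le\sqrt{2N}$. The visibility of $g_N$ is therefore at least $1-2\sqrt{2N}\,t^N$, while Eq. (7) gives $g_N\le\sqrt{2N}\,t^N$.

These depths cannot be reached by retuning the earlier experiments. Dividing two beams among $N_1$ and $N_2$ detectors, as in Ref. [7], means that the $x_i$ take only two values. In general, a nonzero polynomial $f$ with $K$ distinct zeros gives order at most $K$. To see this, let $\pi(u)$ be the monic polynomial with those $K$ zeros, each taken once. Then $(u^k\pi f)'=q_kf$, where $q_k$ is a polynomial of degree less than $k+K$. Integration by parts gives

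$$
\mathbb E[u^{k+1}\pi f]=\mathbb E[q_kf],\qquad k\ge0 .
$$

If $\mathbb E[u^jf]$ vanished for all $j\le K$, this relation would make it vanish for every $j$ by induction. That would imply $\mathbb E|f|^2=0$, which is impossible.

Two beams therefore give order at most two. The conclusion holds even if the tuning depends on $t$. Dividing each factor $u-x_i$ by $\sqrt{1+|x_i|^2}$ gives polynomials in a compact family, whose members are all nonzero and have at most two distinct zeros. On this family $\sum_{k\le2}|F^{(k)}(0)|^2$ has a positive minimum. Equation (6) then gives $g_N\ge ct^2$, with $c>0$ depending only on $N_1$ and $N_2$. Equation (7) improves this power for every $N\ge4$.

As an example, the $(2,2)$ hole of Ref. [7] has $x_i=\pm x$ with $x^2=1\pm i\sqrt2$. Our four-photon hole has $x_i^2=3\pm\sqrt6$. Equation (6) gives, respectively,

$$
g_4=\frac{48t^2+24t^4}{(\sqrt3+t)^4}\qquad\text{and}\qquad g_4=\frac{24t^4}{(3+6t+t^2)^2}.
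$$

At $t=0.1$ these are $4.3\times10^{-2}$ and $1.8\times10^{-4}$. The new hole is more than 200 times deeper, and its total photon number is also larger, $s(3+t)$ compared with $s(\sqrt3+t)$.

These states should be distinguished from a collection of $\lfloor N/2\rfloor$ independent two-photon holes. Such a collection also gives the power $D$, but it needs a PDC source for each pair, and for $N>2$ it suppresses the $N$-fold rate only because pair coincidences are already missing. In our state, ignoring any one detector removes the hole.

Indeed, put $f_j=f/(u-x_j)$. By Eq. (6), the correlation of the beams other than $j$ tends to $(\mathbb Ef_j)^2/\prod_{i\ne j}x_i^2$ as $t\to0$. We have

$$
\mathbb E[u^{k+1}f_j]=\mathbb E[u^kf]+x_j\,\mathbb E[u^kf_j],
$$

and $\mathbb E[u^kf]=0$ for $k\le N-2$. If $\mathbb Ef_j$ were zero, $f_j$ would be orthogonal to every polynomial of degree at most $N-1$, including itself. The limit is therefore positive. The pure state (2) is also entangled across every division of the beams, because $\partial_i\partial_j\ln\Psi=tv_iv_j\neq0$ prevents $\Psi$ from factoring.

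It remains to ask whether more sources, more modes or added noise could do better. Consider *any* Gaussian state of $N$ beams, pure or mixed, with any finite number of modes per beam. Let $n=\min_in_i>0$ and $\Lambda^2=1+\sum_in_i$. We will prove that

$$
g_N\ \ge\ \frac{1}{24\,(12N)^N}\left(\frac{n}{36N^5\Lambda^2}\right)^{D}. \tag{8}
$$

The physical reason is that any pair amplitude strong enough to cancel the background must be accompanied by noise photons.

We first reduce each beam to one mode with a sizable amplitude. In Eq. (5), write $\xi=\xi'+\xi''$ as a sum of two independent vectors, each with half the covariance. Let $\ell_i$ be the norm of the part of $\gamma+\xi'$ in beam $i$, so that $\mathbb E\ell_i^2\ge n_i/2$. For $\lambda>0$, a principal component with mean $\alpha$ and variance $\omega$ contributes to $\mathbb Ee^{-\lambda\ell_i^2}$ the factor

$$
\frac{e^{-\lambda|\alpha|^2/(1+\lambda\omega)}}{1+\lambda\omega}\le\frac1{1+\lambda(\omega+|\alpha|^2)} .
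$$

Multiplying these factors gives $\mathbb Ee^{-\lambda\ell_i^2}\le(1+\lambda n_i/2)^{-1}$. With $\lambda=12N/n_i$, Markov's inequality shows that $\ell_i^2<n_i/(12N)$ has probability less than $e/(6N)$. Since $e/6<1/2$, the event

$$
\ell_i^2\ge \frac{n_i}{12N}\quad\text{for all }i \tag{9}
$$

has probability greater than $1/2$.

Fix such a $\xi'$, and choose unit vectors $c_i$, supported on beam $i$, with $c_i^T(\gamma+\xi')=\ell_i$. The $H_{\boldsymbol\mu}$ form a tensor whose norm is at least the modulus of its contraction with $c_1,\dots,c_N$. That contraction is $h(\ell+\chi)$, where

$$
h(w)=e^{\frac12\partial^Tm\partial}\,w_1\cdots w_N,\qquad m_{ij}=c_i^TMc_j,\qquad \chi_i=c_i^T\xi'' .
$$

Diagonalize the covariance of $\chi$ by writing $\chi=\sum_k\sigma_k\zeta_ke_k$. Here the $e_k$ are orthonormal, $\sigma_k\ge0$, and the $\zeta_k$ are independent standard complex Gaussians. Expand $m=\sum_{kl}b_{kl}e_ke_l^T$.

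The operators $A_k=\sum_i(e_k)_i^*\,c_i^T\delta a$ satisfy $b_{kl}=\langle A_kA_l\rangle$, $\langle A_k^\dagger A_k\rangle=2\sigma_k^2$ and $\langle A_kA_k^\dagger\rangle\le\Lambda^2$. The Schwarz inequality and the symmetry of $b$ now give

$$
|b_{kl}|\le\sqrt2\,\Lambda\min(\sigma_k,\sigma_l). \tag{10}
$$

Next we separate strong and weak pair amplitudes. Set $\rho=n/(24\Lambda N^3)$ and write $m=m'+m''$, where $m'$ contains the terms with both $\sigma_k>\rho$ and $\sigma_l>\rho$. Then

$$
e^{-\frac12\partial^Tm'\partial}\,h(w)\Big|_{w=\ell}
=e^{\frac12\partial^Tm''\partial}\,w_1\cdots w_N\Big|_{w=\ell}. \tag{11}
$$

By Eq. (10), the Hilbert–Schmidt norm of $m''$ is at most $\sqrt2\Lambda\rho N$. Together with Eq. (9), this implies

$$
\sum_{i<j}\frac{|m''_{ij}|}{\ell_i\ell_j}\le\frac N2\cdot\sqrt2\Lambda\rho N\cdot\frac{12N}{n}=\frac1{2\sqrt2}.
$$

The right side of Eq. (11) is $\prod_i\ell_i$ times a sum over sets of disjoint pairs, each pair contributing a factor $m''_{ij}/(\ell_i\ell_j)$. The empty set contributes one. The other terms total at most $e^{1/(2\sqrt2)}-1<1/2$ in modulus. Both sides of Eq. (11) therefore have modulus at least $\frac12\prod_i\ell_i$.

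For an upper bound on the left side, regard $P(\zeta)=h(\ell+\chi)$ as a polynomial of degree at most $N$ in the $\zeta_k$. In these variables $\partial^Tm'\partial=\partial_\zeta^TT\partial_\zeta$, where $T_{kl}=b_{kl}/(\sigma_k\sigma_l)$ for the terms in $m'$ and $T_{kl}=0$ otherwise. Equation (10) bounds the operator norm of $T$:

$$
N\|T\|\le\frac{\sqrt2\,\Lambda N^2}{\rho}\le\theta,\qquad \theta=\frac{36N^5\Lambda^2}{n}>1 .
$$

Put $Q(\zeta)=\zeta^TT\zeta/2$. Any polynomial $R$ satisfies $[R(\partial_\zeta)P](0)=\mathbb E[R(\zeta^*)P(\zeta)]$. The left side of Eq. (11) has this form, with

$$
R=\sum_{j=0}^{D/2}\frac{(-Q)^j}{j!}.
$$

The series stops at $j=D/2$ because each factor of $Q$ takes two derivatives of $P$. This is why odd $N$ gives the same power as $N-1$.

For $2j\le N$ we have $\mathbb E|\zeta|^{4j}=N(N+1)\cdots(N+2j-1)\le(2N)^{2j}$, so that $\mathbb E|Q|^{2j}\le\theta^{2j}$. Terms of different degree are orthogonal, and hence $\mathbb E|R|^2\le\theta^D\sum_j(j!)^{-2}\le3\theta^D$. The Schwarz inequality then yields

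$$
\mathbb E|P|^2\ge\frac{\prod_i\ell_i^2}{12\,\theta^D}.
$$

Inserting Eq. (9), which holds with probability greater than $1/2$, proves Eq. (8). Equations (7) and (8) together establish that $D$ is the optimal power.

For the original case of two beams, the optimum can be found exactly. Let $n_1=n_2=n$. For $p,q\ge0$ with $p+q\le2n$, define

$$
A=n-\frac{p+q}2,\qquad B=\frac{\sqrt{p(1+p)}+\sqrt{q(1+q)}}2 .
$$

Then the minimum over all Gaussian states is

$$
\min g_2=\frac1{n^2}\min_{p,q}\Big[\max(A-B,0)^2+2Ap+\frac{p^2+q^2}2\Big]. \tag{12}
$$

To derive this, choose modes so that only the first mode $a_i$ of each beam is displaced, with amplitude $\alpha_i\ge0$. Let $\mu=\mathrm{Re}\langle\delta a_1\delta a_2\rangle$ and $\nu=\mathrm{Re}\langle\delta a_1^\dagger\delta a_2\rangle$. Expanding Eq. (5) and dropping nonnegative terms gives

$$
\langle\hat n_1\hat n_2\rangle\ge n^2+2\alpha_1\alpha_2(\mu+\nu)+\mu^2+\nu^2 .
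$$

Let $p$ and $q$ be the photon numbers of the fluctuations $(\delta a_1\pm\delta a_2)/\sqrt2$. Then $\nu=(p-q)/2$ and $\alpha_1\alpha_2\le A$, while the Schwarz inequality gives $\mu\ge-B$. If $\mu+\nu\ge0$, the right side is at least $n^2$, which is the value of the bracket in Eq. (12) at $p=q=0$. Otherwise we may replace $\alpha_1\alpha_2$ by $A$. The right side then becomes $(A+\mu)^2+2Ap+(p^2+q^2)/2$, which proves the lower bound.

Equality is reached by mixing two single-mode Gaussian states on a 50/50 beam splitter. Their noise photon numbers are $p$ and $q$, and the first has amplitude $\sqrt{2A}$. Their pair amplitudes are real and of opposite signs, with magnitudes chosen so that $\mu=-\min(A,B)$.

For $N=2$, Eqs. (6) and (7) give $g_2=8n^2/(1+4n)^2$. At the optimum, each term in the bracket of Eq. (12) is consequently $O(n^4)$ as $n\to0$. This forces $q=O(n^2)$, $p=O(n^3)$ and $B\ge n[1-o(1)]$, and therefore $q\ge4n^2[1-o(1)]$. It follows that $\min g_2=8n^2[1+o(1)]$. The arrangement of Pittman and Franson is thus optimal for weak beams, including the constant.

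At any finite brightness, however, it can be improved. That arrangement has $p=0$, and its best setting has $A>B$, since otherwise reducing $q$ would lower the bracket. A small $p$ then changes the bracket by $-(A-B)\sqrt p+O(p)$. Slightly squeezing the laser input always deepens the hole.

These results are theoretical and assume perfect mode matching and tuning. An error $\delta$ in the $x_i$ generically makes $F(0)$ of order $\delta$, which puts a floor of order $\delta^2$ under $g_N$. The constant in Eq. (8) is not sharp. That bound also does not apply to heralded non-Gaussian states or to arbitrary mixtures of Gaussian states. Blocking one beam at random, for example, removes every $N$-fold coincidence. For the same reason, a small measured $g_N$ does not by itself certify entanglement.

We have shown that the higher-order events which limit multiphoton holes can themselves be removed by interference, with no additional source and no improvement in transmission. One laser and one PDC source already give the largest power of suppression available to Gaussian light. It remains to find the best constant for $N\ge3$, and to test whether the four-photon hole can be tuned accurately enough to show its fourth-power dependence on brightness.
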